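\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{Reconstructing sparse random graphs from distance queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many distance queries are needed to reconstruct the giant component of the binomial random graph $G(n,c/n)$ with constant $c>1$. The answer is $\Theta(n\ln n/\ln\ln\ln n)$. The same answer holds for the random graph with any given supercritical degree sequence that has an exponential tail and is not asymptotically regular. These graphs are thus asymptotically easier to reconstruct than worst-case trees of maximum degree three. The algorithm finds rare subtrees in which one query returns an unbounded number of bits, and the lower bound shows that no strategy gains information at a higher order of rate.
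\end{abstract}

\section{Introduction}

Distance queries model the measurements that are available when one maps a communication network~\cite{BEE} or infers an evolutionary tree~\cite{WSSB}. The graph is hidden, but the distance between any two chosen vertices can be observed. The graphs in these applications are sparse, and most of the theory concerns bounded degrees. This paper is about the average case of the sparse problem.

Let $G$ be a hidden graph on $[n]:=\{1,\ldots,n\}$. A {\it query} is a pair $\{x,y\}$. Its answer is the distance $d(x,y)$ in $G$, which is $\infty$ if $x$ and $y$ lie in different components. An algorithm may be randomised and may choose each query after seeing the earlier answers. It is fixed before the graph is sampled.

The graph $G(n,c/n)$ is typically disconnected, and $\Omega(n^2)$ queries are needed merely to find its isolated edges. We therefore say that an algorithm {\it reconstructs the giant component} if it outputs the vertices and the edges of the largest component of $G$. For connected graphs this is the usual problem.

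There are two natural guesses for the number of queries. The giant component carries $\Theta(n\ln n)$ bits and its distances take $O(\ln n)$ values, so counting gives the lower bound $\Omega(n\ln n/\ln\ln n)$. On the other hand, the distance between two random vertices of the giant component has bounded fluctuations (see~\cite{HHM}). This suggests that a query is worth $O(1)$ bits and that the answer is $\Theta(n\ln n)$. We show that the truth lies strictly between these guesses.

\paragraph{Related work.}
Kannan, Mathieu, and Zhou~\cite{KMZ} reconstruct connected graphs of bounded degree with $\tilde O(n^{3/2})$ queries. Buraczewski and Gawrychowski~\cite{BuG} recently lowered this to $n^{4/3+o(1)}$. For trees of bounded degree, Bastide and Groenland~\cite{BG} proved that the worst-case complexity is $\Theta(n\ln n)$.

The average case was first studied by Mathieu and Zhou~\cite{MZ}. They reconstruct random regular graphs of constant degree with $O(n\ln^2n)$ queries, remark that $O(n\ln n(\ln\ln n)^{2+\varepsilon})$ is achievable, and leave binomial random graphs for future work. Bastide~\cite{Bastide} obtained the bound $O((np)^2n\ln n)$ for $G(n,p)$ in a range above the connectivity threshold. Krivelevich and Zhukovskii~\cite{KZ} found the order of the complexity of $G(n,p)$ when the diameter is constant, outside narrow windows. They proposed the case $p=n^{-1+o(1)}$ as the next step, and asked whether the counting bound $\Omega(n\ln n/\ln\ln n)$ is tight for random regular graphs. We are not aware of an earlier near-linear bound for $G(n,c/n)$.

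A related task is to locate one hidden vertex of a known graph from its distances to chosen vertices. For $G(n,p)$ with growing average degree, the non-adaptive version was studied in~\cite{BMP,DHM}. \'Odor and Thiran~\cite{OT} showed, in the range they consider, that adaptivity saves at most a constant factor. At constant average degree, adaptivity is central to our algorithm.

\paragraph{Our contribution.}
Our main result settles the problem for constant average degree.

\begin{theorem}\label{th:main}
For every $c>1$ there are $C,\gamma>0$ such that the following holds for $G_n\sim G(n,c/n)$. Some algorithm reconstructs the giant component of $G_n$ whp\footnote{With high probability: with probability $1-o(1)$ as $n\to\infty$.} with at most $Cn\ln n/\ln\ln\ln n$ queries. Every algorithm that makes at most $\gamma n\ln n/\ln\ln\ln n$ queries does so with probability $o(1)$.
\end{theorem}

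The triple logarithm is not special to the binomial model. Call a degree sequence $\mathbf d=\mathbf d(n)=(d_1,\ldots,d_n)$ {\it admissible} if
\begin{itemize}
\item[(A1)] its empirical distribution converges to the law of a random variable $D$;
\item[(A2)] $\sum_i e^{\lambda d_i}=O(n)$ for some constant $\lambda>0$;
\item[(A3)] $\mathbb E D(D-1)>\mathbb E D$.
\end{itemize}
Call it {\it irregular} if $D$ takes at least two positive values with positive probability. Let $G(n,\mathbf d)$ be a uniformly random graph with these degrees, and put
$$
\ell:=\sum_i d_i,\qquad b:=\frac1\ell\sum_i d_i(d_i-1).
$$

\begin{theorem}\label{th:upper}
Let $\mathbf d$ be admissible and irregular. There is an algorithm that whp reconstructs the giant component of $G_n\sim G(n,\mathbf d)$ with $O(n\ln n/\ln\ln\ln n)$ queries. Moreover, whp its output is a component of every graph on $[n]$ that gives the same answers.
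\end{theorem}

Theorem~\ref{th:upper} is proved in Section~\ref{sc:upper}. It applies, for instance, when $99\%$ of the degrees equal $3$ and the rest equal $4$.

\begin{theorem}\label{th:lower}
Let $\mathbf d$ be admissible. There is $\gamma>0$ such that every algorithm making at most $\gamma n\ln n/\ln\ln\ln n$ queries reconstructs the giant component of $G_n\sim G(n,\mathbf d)$ with probability $o(1)$.
\end{theorem}

Theorem~\ref{th:lower} is proved in Section~\ref{sc:lower}. The proof allows the algorithm to know the degree of every vertex and the isomorphism type of the graph. Irregularity is not assumed, so in particular the counting bound that Krivelevich and Zhukovskii asked about is not tight.

These two results imply Theorem~\ref{th:main}. Given its degree sequence, $G(n,c/n)$ is uniform. Whp this sequence satisfies the conditions above with $D\sim\mathrm{Pois}(c)$ and $b=c+O(n^{-1/3})$. The algorithm uses the sequence only through constants, $\log_b n$, and powers $b^j$ with $|j|=O(\ln n)$. It may therefore use $c$ in place of $b$.

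\paragraph{Proofs outline.}
Suppose that the shortest paths from a known subtree to a vertex $v$ all run down through one of its leaves. If the subtree is a comb with $K$ teeth, then the distance from $v$ to the far end of the comb tells us which tooth is used. One query then gives $\log_2K$ bits.

This needs two things. First, paths must prefer the teeth to all other exits. We ensure this by placing below the teeth subtrees that grow faster than the graph does on average; irregularity is used only here. Second, the best tooth must beat the others by a margin of order $K$. We gain this margin by first spending $O(K)$ queries on a binary search. Stacking $\Theta(K)$ levels of combs then gives $\Theta(K\ln K)$ bits for $O(K)$ queries.

The whole structure has $e^{O(K^2)}$ vertices. So it occurs in the random graph, and can be found, for $K=(\ln\ln n)^{1/3}$. The leaves reached by $v$ in many copies serve as a signature of $v$. As in~\cite{MZ}, we finish by querying the pairs whose adjacency is not excluded by the triangle inequality.

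For the lower bound we hide only the labels of a sparse set of vertices, which reduces the problem to locating a single vertex $w$. We predict each answer from the earlier ones. An error of at most $2(\ln\ln n)^2$ is described by $O(\ln\ln\ln n)$ bits. A larger error reveals that $w$ is unusually close to some vertex, and this is much less likely than it is costly to describe.

\paragraph{Structure of the paper.}
Section~\ref{sc:pre} collects estimates on the growth of balls. Sections~\ref{sc:upper} and~\ref{sc:lower} contain the proofs of the upper and the lower bound, and Section~\ref{sc:open} lists some open questions.

\section{Properties of random graphs}\label{sc:pre}

From now on $\mathbf d$ is admissible. The letters $C$ and $\delta$ denote large and small positive constants that may change from line to line. The maximum degree is $O(\ln n)$, we have $\ell=\Theta(n)$, and $b$ tends to $\nu:=\mathbb ED(D-1)/\mathbb ED>1$. Put
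$$
L:=\lfloor\log_b n\rfloor,\qquad Z:=\lceil\ln^4n\rceil,\qquad \Lambda:=\lceil(\ln\ln n)^2\rceil .
$$

We work in the configuration model, in which vertex $i$ carries $d_i$ half-edges and all half-edges are paired uniformly at random. The outcome is simple with probability bounded away from zero~\cite{Janson}, and is then distributed as $G(n,\mathbf d)$. Statements that hold whp therefore transfer to $G(n,\mathbf d)$. Whp the largest component has $\Omega(n)$ vertices~\cite{MR,BR}. Removing $n^{o(1)}$ half-edges preserves (A1)--(A3) and multiplies $b$ by $1+n^{-1+o(1)}$. We ignore this factor, since it does not affect our estimates.

Let $B_r(v)$ be the set of {\it edges} with an endpoint within distance $r$ of $v$. We also view it as a subgraph. Define
$$
r(v):=\min\{r:\ |B_r(v)|\geq Z\},\qquad \Gamma(v):=B_{r(v)}(v),
$$
with $r(v)=\infty$ if there is no such $r$.

An {\it exploration} starts with one or two discovered vertices. Each step pairs a free half-edge at a discovered vertex, and the vertex at its other end becomes discovered. The step is a {\it collision} if that vertex was discovered already. If $U$ is the set of edges exposed so far, let $U^+$ be the set of all edges at the vertices discovered so far. For example, $B_r(v)^+=B_{r+1}(v)$.

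\begin{claim}\label{cl:growth}
There is $\varepsilon>0$ with the following property. Let $y$ be large, and let an exploration start from vertices of degree at most $y^{2/3}$. Suppose that it exposes $U_0$ and then $U_1=U_0^+$, $U_2=U_1^+$, and so on. With probability at least $1-Ce^{-\delta y^{1/3}}$, we have $|U_{j+1}|\leq C\max(|U_j|,y)$ and $|U_j|\leq Cb^j\max(|U_0|,y)$ for all $j$. On the same event, if $|U_0|\geq y$ and $b^j|U_0|\leq\varepsilon n$, then
\begin{equation}\label{eq:growth}
|U_j|=b^j|U_0|\left(1+O\left(y^{-1/3}+\sqrt{b^j|U_0|/n}\right)\right).
\end{equation}
\end{claim}

\begin{proof}
Let $\chi_i$ be the indicator that step $i$ is a collision. Let $\xi_i$ be $0$ for a collision, and the degree of the new vertex minus one otherwise. Before step $i$ at most $i+1$ vertices are discovered. By (A2) and the Cauchy--Schwarz inequality, the squares of their degrees sum to $O(\sqrt{in})$. So, for $i\leq\ell/4$ and given the past, $\xi_i$ has mean $b+O(\sqrt{i/n})$ and a bounded exponential moment, while $\chi_i$ has mean $O(\sqrt{i/n})$.

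By Bernstein's inequality for martingales, each of $\sum_{i\le N}\xi_i$ and $\sum_{i\le N}\chi_i$ is within $N^{2/3}$ of the sum of its conditional means, except with probability $2e^{-\delta N^{1/3}}$. Take a union bound over $N\geq y$.

Let $d_*$ be the total degree of the starting vertices. When $U$ has been exposed, the discovered vertices carry $d_*+\sum_{i\leq|U|}\xi_i$ half-edges besides those through which they were discovered. Each step up to the exposure of $U^+$ uses one of these, and only a collision can use two. Hence
$$
|U^+|\ \leq\ d_*+\sum_{i\leq|U|}\xi_i\ \leq\ |U^+|+\sum_{i\leq|U^+|}\chi_i .
$$
This gives $|U^+|\leq C\max(|U|,y)$. For $y\leq|U|\leq2\varepsilon n$ it also gives $|U^+|=b|U|(1+O(|U|^{-1/3}+\sqrt{|U|/n}))$. On iterating, the errors form geometric series, which yields~\eqref{eq:growth}. The bound on $|U_j|$ follows, since it is trivial once the size is linear in $n$.
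\end{proof}

\begin{claim}\label{cl:balls}
For a sufficiently small constant $\varepsilon>0$, whp the following holds for all vertices $u,v$ and all $j\geq0$.
\begin{itemize}
\item[(a)] $|B_j(v)|\leq CZb^j$ and $|B_{j+1}(v)|\leq C(|B_j(v)|+Z)$. If $r(v)<\infty$, then $|B_{r(v)+j}(v)|\leq CZb^j$, and $|B_{r(v)+j}(v)|\geq Zb^j/2$ provided that $Zb^j\leq\varepsilon n$.
\item[(b)] If $r(u),r(v)<\infty$ and $Zb^j\leq\varepsilon n$, then
$$
|B_{r(u)+j}(u)\cap B_{r(v)+j}(v)|\leq b^j\left(|\Gamma(u)\cap\Gamma(v)|+CZ\left(Z^{-1/3}+\sqrt{Zb^j/n}\right)\right).
$$
\item[(c)] $d(u,v)\leq r(u)+r(v)+L$.
\item[(d)] At most $CL$ vertices lie on paths of length at most $2L/5$ between $u$ and $v$.
\end{itemize}
In particular, the giant component consists of the vertices with $r(v)<\infty$.
\end{claim}

\begin{proof}
With $y=Z$, the failure probability in Claim~\ref{cl:growth} is $n^{-\omega(1)}$. This gives (a). For (b), apply~\eqref{eq:growth} with $U_0$ equal to each of $\Gamma(u)$, $\Gamma(v)$ and $\Gamma(u)\cup\Gamma(v)$, and use inclusion--exclusion.

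For (c), let $j=\lfloor L/2\rfloor-2$ and expose $B_{r(u)+j}(u)$ and $B_{r(v)+j}(v)$. If they share a vertex, we are done. Otherwise, by~\eqref{eq:growth}, each has at least $\delta Z\sqrt n$ free half-edges. An edge then joins them with probability $1-e^{-\delta Z^2}$.

For (d), a breadth-first exploration of $B_{\lfloor2L/5\rfloor}(u)$ takes at most $n^{0.4+o(1)}$ steps. Each is a collision with probability at most $n^{-0.6+o(1)}$. So whp, for every $u$, there are fewer than ten edges outside the breadth-first tree. A vertex on one of the paths in question is an ancestor of $v$ or of an endpoint of such an edge.
\end{proof}

\begin{claim}\label{cl:thin}
Let $\Lambda\leq J\leq L$. A uniformly random vertex $v$ satisfies both $B_{J-1}(v)\neq B_J(v)$ and $|B_J(v)|<Z$ with probability at most $Ce^{-\delta J^{1/3}}$.
\end{claim}

\begin{proof}
The first condition implies $|B_{\lfloor J/2\rfloor}(v)|\geq J/2$. Apply Claim~\ref{cl:growth} with $y=J/2$; by (A2), the degree of $v$ is too large only with probability $Ce^{-\delta y^{2/3}}$. Since $b^{J/2}\gg Z$, the ball $B_J(v)$ has more than $Z$ edges.
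\end{proof}

Call a pair $\{u,v\}$ {\it close} if $r(u),r(v)<\infty$ and $|\Gamma(u)\cap\Gamma(v)|>Z(\ln n)^{-1/30}$.

\begin{claim}\label{cl:close}
Whp there are at most $n\sqrt{\ln n}$ close pairs.
\end{claim}

\begin{proof}
Put $y=(\ln n)^{1/10}$, and let $\Gamma'(u)$ be the smallest ball around $u$ with at least $y$ edges. Call $u$ {\it tame} if
\begin{itemize}
\item $\Gamma(u)$ is a tree;
\item $\Gamma'(u)$ has at most $Cy$ edges, and its vertices have degree at most $y^{1/3}$;
\item every component of $\Gamma(u)\setminus\Gamma'(u)$ has at most $Zy^{-1/3}/2$ edges.
\end{itemize}

For a uniformly random $u$, the probability that $r(u)<\infty$ and $u$ is not tame is $(\ln n)^{-\omega(1)}$. Indeed, a collision in the first $CZ$ steps has probability $n^{-1+o(1)}$, and the degrees have exponential tails. Claim~\ref{cl:growth} with threshold $y$ bounds $|\Gamma'(u)|$. It also shows that the radii of $\Gamma(u)$ and $\Gamma'(u)$ differ by some $j$ with $b^j\leq CZ/y$. Now expose $\Gamma'(u)$, and apply Claim~\ref{cl:growth} with threshold $y^{1/2}$ to the exploration of the remaining graph from each of its vertices. The first $j$ layers of each exploration contain $O(y^{1/2}b^j)=O(Zy^{-1/2})$ edges.

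Suppose that $u,v$ are tame, $\Gamma'(u)$ and $\Gamma'(v)$ are vertex-disjoint, and $\Gamma(u)\cup\Gamma(v)$ is a tree. Take an edge $g$ of the path that joins $\Gamma'(u)$ to $\Gamma'(v)$ in this tree. The edges of $\Gamma(u)$ that equal $g$ or lie beyond it, as seen from $u$, belong to one component of $\Gamma(u)\setminus\Gamma'(u)$. The same holds for $v$. These two components contain all common edges, so the pair is not close.

It remains to estimate the other cases for a uniformly random pair. Expose $\Gamma(u)$ and then $\Gamma(v)$. By Claim~\ref{cl:balls}(a) we may abandon either exploration after $CZ$ steps.
\begin{itemize}
\item Given $\Gamma(u)$, the two balls meet with probability $(\ln n)^{O(1)}/n$. So they meet and one of $u,v$ is not tame with probability $o(1/n)$.
\item Their union is connected and contains a cycle with probability $n^{-2+o(1)}$, because this requires two collisions.
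\item Both vertices are tame and $\Gamma'(u)$ meets $\Gamma'(v)$ with probability $O(y^3/n)$.
\end{itemize}
Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:upper}}\label{sc:upper}

The number $\nu$ is the mean of $D-1$ under the size-biased law. Since $\mathbf d$ is irregular, this law is not concentrated at one point. We may therefore fix an integer $a>\nu$ with $\mathbb P(D=a+1)>0$; note that $a\geq2$. Take large integer constants $C_1\ll C_2\ll C_3\ll C_4$, and set
$$
K:=\lceil(\ln\ln n)^{1/3}\rceil,\qquad h:=C_1K,\qquad M:=(2K)^h,\qquad m:=\left\lceil\frac{C_3\ln n}{\ln M}\right\rceil,
$$
$$
H:=3h+3Kh,\qquad H':=C_2K^2,\qquad s_0:=\lceil(\ln n)^{1/10}\rceil,\qquad s:=s_0+H+H'.
$$
Since $mh=O(\ln n/\ln\ln\ln n)$, our goal is $O(nmh)$ queries.

\paragraph{The tree.}
We define a rooted tree $T$ with distinguished vertices, called {\it nodes}, on levels $0,\ldots,2h$. The root is the node on level $0$.
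\begin{itemize}
\item A node $y$ on one of the levels $0,\ldots,h-1$ has two successors. They are joined to $y$ by internally disjoint paths of length $3$.
\item A node $y$ on one of the levels $h,\ldots,2h-1$ has successors $y_1,\ldots,y_K$, joined to it by a {\it comb}. The comb consists of a path of length $3K$ from $y$ to $y_K$ and, for each $i<K$, a path of length $3(K-i)$ to $y_i$ that branches off at distance $3i$ from $y$.
\end{itemize}
Thus $T$ has at most $2M$ nodes, and $M$ leaves, all at depth $H$. The $2^h$ subtrees rooted on level $h$ are called {\it blocks}. Let $T^*$ be obtained by attaching a complete $a$-ary tree of depth $H'$ to every leaf of $T$. It has $e^{O(K^2)}=(\ln n)^{o(1)}$ vertices.

Suppose that $B_{s-1}(z)$ is a tree, rooted at $z$, and call its vertices at depth $s$ {\it ends}. The vertex $z$ is {\it useful} if this tree has at least $Z$ ends and contains a copy of $T^*$ with the following properties. The copy grows downwards from a vertex $t$ at depth $s_0$, each of its non-leaf vertices has exactly $a$ children in the tree, and
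\begin{equation}\label{eq:weight}
\sum_{\text{ends }\beta\notin T^*}b^{-d(\beta,t)}\leq M^2 ,
\end{equation}
where distances are taken in the tree.

\paragraph{The search.}
Consider a copy of $T$ with root $t$, and a vertex $v$ in the same component. For $y\in T$ let
$$
\psi_v(y):=d(v,y)-d(v,t)+\operatorname{depth}_T(y).
$$
This function vanishes at $t$ and does not decrease downwards. The {\it search of $v$ in $T$} queries $\{v,t\}$, declares $t$ active, and treats the levels in order.
\begin{itemize}
\item At an active node on a level less than $h$, query $v$ against both successors. Activate those with $\psi_v\leq2$.
\item At an active node $y$ with a comb, query $\{v,y_K\}$. Activate $y_i$ if $|\psi_v(y_K)-6(K-i)|\leq2$. At most one $i$ qualifies.
\item Query $v$ against every active leaf.
\end{itemize}
The search {\it succeeds} if it activates a leaf $e$ with $\psi_v(e)=0$ such that, in every comb on the way to $e$, the successor $y_i$ leading to $e$ satisfies $\psi_v(y_K)=6(K-i)$ exactly.

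\paragraph{The algorithm.}
\begin{enumerate}
\item Choose $C_4m$ uniformly random {\it seeds}. Query every seed against all vertices, and query all pairs of vertices within distance $L/10+1$ of a common seed. This reveals which seeds are useful. Give up unless there are more than $m$ useful seeds and all of them lie in one component $\mathcal C$. For the first $m$ useful seeds fix copies $T_j\subset T^*_j$, $j\in[m]$, as in the definition, by a rule that ignores the labels of the ends. Call a vertex of $\mathcal C$ {\it far} if its distance from every seed exceeds $L/10$.
\item Run the search of every far vertex in every $T_j$.
\item Call a far vertex {\it slow} if fewer than $m/2$ of its searches succeed. Query every slow vertex against all nodes of all $T_j$.
\item Call far vertices $u,v$ {\it compatible} if $|d(u,x)-d(v,x)|\leq1$ for every node $x$ queried against both. Query all compatible pairs. Output $\mathcal C$, with the pairs in it that received the answer $1$ as edges.
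\end{enumerate}

The vertex set of $\mathcal C$ is determined by the queries at a seed. Every pair in $\mathcal C$ is either queried or non-adjacent by the triangle inequality. So the output is a component of every graph with the same answers. It has at least $Z$ edges, so whp it is the giant component. By Claim~\ref{cl:balls}(a), Step 1 takes $O(nm)$ queries whp.

\begin{lemma}\label{lm:seeds}
Whp more than $m$ seeds are useful.
\end{lemma}

It remains to count the queries in Steps 2--4. We do so by generating the graph in a way that makes the copies $T_j$ independent.

\paragraph{Generating the graph.}
Expose $B_{s-2}(z)$ for every seed $z$. Whp these balls are disjoint trees. Let $X$ be the set of their vertices. We draw each free half-edge at $X$ as a leaf at depth $s$, and call it an end as well. There are at most $e^{O(s)}$ vertices in $X$ and ends.

Let $\sigma:=\lceil(\ln n)^{1/5}\rceil$. The expected number of paths that join two given ends through $i\leq L$ vertices outside $X$ is $O(b^i/n)$. Since $s=o(\sigma)$, whp
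\begin{equation}\label{eq:apart}
\text{no two ends are joined by a path through at most $L-\sigma$ vertices, all outside $X$.}
\end{equation}
In this case the exposed trees, with their ends, are the balls $B_{s-1}(z)$. The copies $T_j^*$ are then determined by what has been exposed. We fix this information.

We now group the ends into pairs. Below each leaf of $T_j$ there are $a^{H'}$ ends, from which we form $\lfloor a^{H'}/2\rfloor$ {\it main pairs}. So $T_j$ has $P:=M\lfloor a^{H'}/2\rfloor$ main pairs. The other ends in the tree of the same seed are the {\it side ends} of $T_j$. We pair the side ends of $T_j$ with each other. If one is left over, we pair it with an end belonging to the $(m+1)$-st useful seed, which has at least $Z\geq m$ ends. The remaining ends are paired arbitrarily, with at most one exception $\beta_0$.

Let $G'$ be a uniformly random pairing of the half-edges outside $X$, together with $\beta_0$ as a vertex of degree one if it exists. Assign to every pair of ends an independent, uniformly random, oriented edge of $G'$. Cut this edge, and join its two halves to the two ends of the pair. Whp the assigned edges are distinct. Every pairing in which no two ends are paired with each other arises in exactly one way. So this procedure generates $G_n$ up to an error $o(1)$ in total variation.

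For the rest of this section, $B_r(v)$, $r(v)$ and closeness refer to $G'$, while $d(\cdot,\cdot)$ refers to $G_n$. For a pair of ends $\pi$, let $f_v(\pi)$ be the least $r$ such that the edge assigned to $\pi$ lies in $B_r(v)$, or $\infty$ if there is none. For $\beta\in\pi$ put $f_v(\beta):=f_v(\pi)$. Set
$$
k:=\left\lceil\log_b\frac{nK^2}{PZ}\right\rceil\leq L,\qquad \tau_v:=r(v)+k .
$$
For a given $j$, let $t$ be the root of $T_j$. Let $\mu_v$ be the minimum of $f_v$ over the main pairs of $T_j$, and let $e(\pi)$ be the leaf of $T_j$ above a main pair $\pi$. We say that $T_j$ is {\it good for $v$} if $\mu_v\leq\tau_v<\infty$ and every side end $\beta$ of $T_j$ satisfies
\begin{equation}\label{eq:good}
f_v(\beta)+d_{\rm tree}(\beta,t)>\tau_v+H'+3H .
\end{equation}
Here $d_{\rm tree}$ is the distance in the exposed tree. We write $y\wedge e$ for the deepest common ancestor of $y$ and $e$ in $T_j$.

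\begin{lemma}\label{lm:formula}
Whp every far vertex $v$ has $r(v)<\infty$, and for every $T_j$ that is good for $v$ and every $y\in T_j$,
\begin{equation}\label{eq:formula}
\psi_v(y)=\min_{\pi}\bigl(f_v(\pi)-\mu_v+2d_{\rm tree}(y,y\wedge e(\pi))\bigr),
\end{equation}
where $\pi$ ranges over the main pairs of $T_j$.
\end{lemma}

\begin{lemma}\label{lm:prob}
Fix $G'$ satisfying Claim~\ref{cl:balls}, an index $j$, and vertices $u,v$ with $r(u),r(v)<\infty$.
\begin{itemize}
\item[(i)] $T_j$ is good for $v$ with probability at least $1-1/M$.
\item[(ii)] The expected number of main pairs with $f_v(\pi)\leq\mu_v+2<\infty$ is $O(1)$.
\item[(iii)] With probability $1-o(1)$ there is a main pair $\pi$ with $f_v(\pi)=\mu_v$ such that all other main pairs below the same block have $f_v>\mu_v+6K$.
\item[(iv)] Suppose that $u\neq v$ are not close. With probability at least $1-M^{-2/5}$ there are no main pairs $\pi,\pi'$, possibly equal, with $e(\pi)=e(\pi')$, $f_u(\pi)\leq\tau_u+2$ and $f_v(\pi')\leq\tau_v+2$.
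\end{itemize}
\end{lemma}

We prove the three lemmas in Sections~\ref{sc:seeds}--\ref{sc:prob}, and first deduce the theorem. Fix $G'$ satisfying Claims~\ref{cl:balls} and~\ref{cl:close}. The events and variables in Lemma~\ref{lm:prob} are independent for different $j$, because they depend on disjoint sets of pairs. We use their probabilistic estimates first, and then intersect with the event of Lemma~\ref{lm:formula}.

\paragraph{Steps 2 and 3.}
Let $T_j$ be good for a far vertex $v$. Call a main pair {\it marked} if $f_v(\pi)\leq\mu_v+2$. If $e$ is not below a node $y$, then $d_{\rm tree}(y,y\wedge e)\geq3$. So by~\eqref{eq:formula}, a node has $\psi_v\leq2$ exactly when there is a marked pair below it. The search does not branch in the combs. Hence it makes $O(h)$ queries per marked pair.

Suppose in addition that the pair $\pi$ of Lemma~\ref{lm:prob}(iii) exists. Then $\psi_v$ vanishes on the path to $e(\pi)$. Consider a comb on this path, with $e(\pi)$ below $y_i$, and evaluate~\eqref{eq:formula} at $y_K$. The pair $\pi$ contributes $6(K-i)$. The other pairs below the same block contribute more than $6K$, and the pairs below other blocks contribute at least $6K$. Thus $\psi_v(y_K)=6(K-i)$, and the search succeeds.

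Any search makes at most $2M$ queries. By Lemma~\ref{lm:prob}(i) and (ii), the costs of the $m$ searches of $v$ are therefore bounded by independent variables in $[0,2M]$ with mean $O(h)$. By (i) and (iii), each search succeeds on an event of probability $1-o(1)$, and these events are independent. Hoeffding's inequality shows that, except with probability $2e^{-\delta m/M^2}$, these bounds force $v$ to cost $O(mh)$ queries and not to be slow. An exceptional vertex costs at most $2Mm$ queries. Since $m/M^2=(\ln n)^{1-o(1)}$, Steps 2 and 3 take $O(nmh)$ queries whp.

\paragraph{Step 4.}
Let $u,v$ be compatible. Then $|\psi_u-\psi_v|\leq2$ at every node queried against both. Suppose that the search of $u$ in $T_j$ succeeds with the leaf $e$. By induction on the level, the search of $v$ activates every node on the path to $e$. Indeed, at each node of this path both searches query the same successor, and the tolerance $2$ in the activation rules absorbs the difference. So $v$ is queried against $e$, and $\psi_v(e)\leq2$.

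If instead both vertices are slow, then both are queried against all nodes. Whenever $T_j$ is good for $u$, it has a leaf $e$ with $\psi_u(e)=0$, and again $\psi_v(e)\leq2$.

In all cases, for at least $m/2$ values of $j$, either $T_j$ is not good for one of $u,v$, or some leaf of $T_j$ has a pair marked for $u$ and a pair marked for $v$ below it. If $u,v$ are not close, then by Lemma~\ref{lm:prob}(i) and (iv) this happens for a given $j$ with probability at most $M^{-1/3}$. It happens for at least $m/2$ values of $j$ with probability at most $2^mM^{-m/6}\leq n^{-3}$. So whp all compatible pairs are close. By Claim~\ref{cl:close}, Step 4 takes at most $n\sqrt{\ln n}$ queries. This proves Theorem~\ref{th:upper}.

\subsection{Proof of Lemma~\ref{lm:seeds}}\label{sc:seeds}

The balls of radius $s$ around the seeds have total size $n^{o(1)}$. Whp they can be coupled with independent Galton--Watson trees, in which the offspring law of every vertex except the root has mean $b$, all second moments are bounded, and $a$ children occur with probability at least $\delta$. It suffices to show that one such tree makes its root useful with probability at least $\delta$.

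Call a vertex $t$ at depth $s_0$ a {\it head} if the following copy of $T^*$ exists. Start from $t$, require each non-leaf vertex of the copy to have exactly $a$ children, and use its first children as its children in the copy. This event has probability $p\geq e^{-C|T^*|}$, so $pb^{s_0}\gg Z$. By the second moment method, with probability at least $\delta$ there are at least $\delta b^{s_0}$ vertices at depth $s_0$. Hence with probability at least $\delta$ there are at least $\delta pb^{s_0}$ heads, and in particular at least $Z$ ends.

We estimate the expected sum, over all heads $t$, of the left side of~\eqref{eq:weight}. The ends below $t$ and outside $T^*$ descend from at most $a|T|$ unused children. Each of these children contributes at most $1$ in expectation.

The ends that are not below $t$ are independent of whether $t$ is a head. The expected number of pairs $(t,\beta)$ whose deepest common ancestor is $i\geq1$ levels above $t$ is $O(b^{s+i})$, and such a pair is at distance $s-s_0+2i$. Their total contribution is $O(p\sum_ib^{s_0-i})$.

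The expected sum is thus $O(|T|pb^{s_0})$. Since $|T|\leq MH+1=o(M^2)$, Markov's inequality shows that the sum is $o(M^2pb^{s_0})$ with probability $1-o(1)$. So with probability at least $\delta$ some head satisfies~\eqref{eq:weight}. \qed

\subsection{Proof of Lemma~\ref{lm:formula}}\label{sc:formula}

We first show that whp every far vertex satisfies
\begin{equation}\label{eq:far}
d(v,X)>r(v)+2\sigma .
\end{equation}
Call an edge of $G'$ a {\it port} if it is cut or contains $\beta_0$. Let $J=\lfloor L/20\rfloor$. In $G'$, the nearest port to a far vertex $v$ is at distance $d(v,X)-1$. This distance is finite and exceeds $J+2\sigma$. So if~\eqref{eq:far} fails, then
\begin{itemize}
\item $B_{J-1}(v)\neq B_J(v)$, $|B_J(v)|<Z$, and $B_J(v)$ contains no port;
\item $B_{r(v)+2\sigma}(v)$ contains a port. If $r(v)=\infty$, this ball means the component of $v$.
\end{itemize}
By Claim~\ref{cl:thin}, the first condition holds for at most $Cne^{-\delta J^{1/3}}$ vertices in expectation. By Claim~\ref{cl:balls}(a), we may assume that the ball in the second condition has at most $CZb^{2\sigma}$ edges. It contains a cut edge with probability at most $e^{O(\sigma)}/n$, as the cut edges are sampled uniformly from $G'$. Given $B_J(v)$, its further exploration meets $\beta_0$ with probability at most $e^{O(\sigma)}/n$ as well. Since $\sigma=o(J^{1/3})$, inequality~\eqref{eq:far} holds whp for all far $v$.

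Now let $T_j$ be good for a far vertex $v$, let $y\in T_j$, and put
$$
\theta:=\min_\pi\bigl(f_v(\pi)+H'+d_{\rm tree}(e(\pi),y)\bigr),
$$
with the minimum over main pairs. By~\eqref{eq:far},
$$
\theta\leq\tau_v+H'+2H<d(v,X)+L-\sigma-2 .
$$
We claim that $d(v,y)=\theta$.

By~\eqref{eq:apart}, a path from $v$ to $y$ that enters $X$ more than once is longer than $\theta$. A path that enters $X$ once does so through an end $\beta$ of the tree containing $T_j$. Its length is at least $f_v(\beta)+d_{\rm tree}(\beta,y)$. This is at least $\theta$ by definition if $\beta$ belongs to a main pair, and by~\eqref{eq:good} if $\beta$ is a side end.

Conversely, take a minimising pair $\pi$ and a shortest path in $G'$ from $v$ to the edge assigned to $\pi$. If this path used another cut edge, then by~\eqref{eq:apart} its length would be at least $d(v,X)+L-\sigma-2>\theta$. So it is a path in $G_n$. It arrives at one of the two ends of $\pi$, and continues inside the tree to $y$ with total length $\theta$.

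In particular $d(v,t)=\mu_v+H'+H$. Since $d_{\rm tree}(e,y)=H-\operatorname{depth}_T(y)+2d_{\rm tree}(y,y\wedge e)$ for every leaf $e$ of $T_j$, formula~\eqref{eq:formula} follows. \qed

\subsection{Proof of Lemma~\ref{lm:prob}}\label{sc:prob}

The values $f_v(\pi)$ are independent, with distribution function $F(r)=|B_r(v)|/|E(G')|$. By Claim~\ref{cl:balls}(a) there is a constant $C_0$, independent of $C_1,\ldots,C_4$, such that for all integers $r$ and $i$,
$$
F(r+1)+\frac Zn\leq C_0\left(F(r)+\frac Zn\right),\qquad
F(\tau_v)\geq\frac{\delta K^2}{P},\qquad
F(\tau_v+i)\leq\frac{Cb^iK^2}{P}+\frac{CZ}{n}.
$$

(i) The probability that $\mu_v>\tau_v$ is at most $e^{-\delta K^2}=o(1/M)$, as $\ln M=O(K\ln K)$. At most $M$ side ends lie in $T_j^*$, and the others are covered by~\eqref{eq:weight}. So some side end violates~\eqref{eq:good} with probability at most
$$
\frac{CK^2b^{H'+3H}}{P}(M^2+M)+n^{-1+o(1)}\leq CK^2Mb^{3H}(b/a)^{H'}+n^{-1+o(1)} .
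$$
We have $b/a\leq1-\delta$ and $H=O(C_1K^2)$. The bound is therefore $o(1/M)$ when $C_2\gg C_1$.

(ii) Fix a main pair $\pi$, and let $\mu'$ be the minimum of $f_v$ over the other main pairs. By symmetry, $\mathbb EF(\mu'-1)=\mathbb P(f_v(\pi)<\mu')\leq1/P$. Here $F(\infty)$ is understood as $\lim_{r\to\infty}F(r)$. For every $i\geq0$, the expected number of main pairs with $f_v\leq\mu_v+i<\infty$ is thus at most
\begin{equation}\label{eq:count}
P\cdot\mathbb EF(\mu'+i)\leq PC_0^{i+1}\left(\frac1P+\frac Zn\right)\leq2C_0^{i+1}.
\end{equation}
Take $i=2$.

(iii) By (i) we may assume $\mu_v<\infty$. Condition on the multiset of values of $f_v$ on main pairs, and single out one minimal value. The values are assigned to the pairs in uniformly random order. So any other value falls below the same block as the minimal one with probability at most $2^{-h}$. By~\eqref{eq:count}, the failure probability is at most $2^{-h}\cdot2C_0^{6K+1}+o(1)$. This is $o(1)$ when $C_1$ is large.

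(iv) By Claim~\ref{cl:balls}(b), the expected number of main pairs whose edge lies in $B_{\tau_u+2}(u)\cap B_{\tau_v+2}(v)$ is
$$
O\left(K^2\left((\ln n)^{-1/30}+\sqrt{K^2/P}\right)\right)=O(K^3M^{-1/2}).
$$
This deals with $\pi=\pi'$. The expected number of choices with $\pi\neq\pi'$ is at most $M(P/M)^2(CK^2/P)^2=O(K^4/M)$. \qed

\section{Proof of Theorem~\ref{th:lower}}\label{sc:lower}

By Claim~\ref{cl:thin} with $J=\Lambda$, whp all but $o(n)$ vertices of the giant component have $r(w)\leq\Lambda$. The degree distribution is tight. So there is a constant $\alpha>0$ such that whp $G_n$ has a set $W$ of at least $\alpha n$ vertices that all have the same degree and satisfy $r(w)\leq\Lambda$.

In a {\it search}, the graph is known and a target $w$ is hidden. Each step chooses a vertex $x$, depending on the earlier answers, and receives $d(w,x)$. For a set $W'$, let $\Phi(W',q)$ be the largest number of different answer sequences that a search of $q$ steps can receive from targets in $W'$.

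\begin{lemma}\label{lm:search}
Let $q=\lfloor0.01\ln n/\ln\ln\ln n\rfloor$. Whp $\Phi(W,q)\leq n^{0.98}$.
\end{lemma}

We prove the lemma in Section~\ref{sc:search}. Let us first deduce the theorem. By averaging, we may consider a deterministic algorithm, and we let it make at most $\alpha qn/4$ queries.

Fix a simple graph $G$ and a set $W$ for which Lemma~\ref{lm:search} holds. Let $V_0\supset W$ be the set of all vertices of the same degree, and let $n_0=|V_0|$. For a permutation $\varphi$ of $[n]$ that moves only vertices of $V_0$, let $G_\varphi$ be the graph with distances $d_G(\varphi(i),\varphi(j))$. A uniformly random degree-preserving relabelling does not change the law of $G_n$. Conditioning on its action outside $V_0$, we see that it suffices to show that the algorithm succeeds on $G_\varphi$ for $o(n_0!)$ permutations $\varphi$.

Suppose that it succeeds on $G_\varphi$. At most $\alpha n/2$ labels occur in more than $q$ queries. The maximum degree is $O(\ln n)$. So we can greedily choose a set $I$ of $k:=\lfloor n/\ln^3n\rfloor$ labels such that
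\begin{itemize}
\item every $i\in I$ has $\varphi(i)\in W$ and occurs in at most $q$ queries;
\item no two labels of $I$ are queried together, and their images are at distance at least $3$ in $G$.
\end{itemize}
There are at most $\binom nk n_0!/k!$ choices for $I$ and for the restriction of $\varphi$ to $[n]\setminus I$. Fix such a choice. The output of the algorithm now determines $\varphi$. Indeed, it gives the neighbourhood of $\varphi(i)$ in $G$ for each $i\in I$, and these neighbourhoods are non-empty and disjoint.

It remains to count the possible runs. A query that avoids $I$ has a known answer. Every other query is a step in a search for one of the targets $\varphi(i)$. We use a product argument for interleaved decision trees, in the spirit of~\cite{NRS}.

At a given moment of the run, let $W_i\subset W$ be the set of positions consistent with the answers involving $i$. Let $q_i$ be the number of further queries allowed at $i$. If a query splits $W_i$ into non-empty parts $W_i^1,W_i^2,\ldots$, then
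$$
\Phi(W_i,q_i)\geq\sum_j\Phi(W_i^j,q_i-1).
$$
By backward induction, the run has at most $\prod_{i\in I}\Phi(W_i,q_i)$ continuations. So there are at most $n^{0.98k}$ runs in total. The proportion of successful permutations is at most
$$
\binom nk\frac{n^{0.98k}}{k!}\leq\left(\frac{e^2n^{1.98}}{k^2}\right)^k=o(1).
$$
This proves Theorem~\ref{th:lower}.

\subsection{Proof of Lemma~\ref{lm:search}}\label{sc:search}

Let $\rho:=\lfloor L/5\rfloor$ and $J:=\lfloor L/20\rfloor$. For each target $w$ fix a breadth-first tree rooted at $w$. The {\it route} of a vertex $y$ is its path to $w$ in this tree, and the {\it depth} of $y$ is
$$
\kappa(y):=L-d(w,y).
$$
The depth increases by one at each step of a route. Two routes are {\it separated} if they have no common vertex of depth at most $\rho$. We need the following lemma, which is proved in Section~\ref{sc:routes}.

\begin{lemma}\label{lm:routes}
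Whp the following holds for all $1\leq p\leq L$, all vertices $z_1,\ldots,z_p$, and all integers $k_1,\ldots,k_p\in[0,J]$. There are at most
$$
4n(\ln n)^{9p}\,b^{-(k_1+\cdots+k_p)}+n^{0.9}
$$
targets for which $\kappa(z_i)=k_i$ for all $i$ and the routes of $z_1,\ldots,z_p$ are pairwise separated.
\end{lemma}

Fix a graph satisfying Claim~\ref{cl:balls} and Lemma~\ref{lm:routes}, and fix a search of $q$ steps. For each $w\in W$ we write a {\it record}, from which the answers can be recovered one after another. The record maintains a list of {\it anchors}, initially empty. Anchors are vertices with known non-negative depths and pairwise separated routes.

Let $x$ be the next vertex chosen by the search. If $x$ is outside the giant component, the answer is $\infty$ and nothing is recorded. If $d(w,x)\leq r(x)$, we {\it abort} the record.

Otherwise let $S$ be the set of vertices at distance exactly $r(x)$ from $x$. Then $|S|\leq CZ$, and the answer equals $r(x)+L-\kappa(S)$, where $\kappa(S):=\max_{y\in S}\kappa(y)$. By Claim~\ref{cl:balls}(c), $\kappa(S)\geq-r(w)\geq-\Lambda$. We predict $\kappa(S)$ by
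$$
\hat\kappa:=\max\Bigl(0,\ \max_{\text{anchors }z}\bigl(\kappa(z)-d(z,S)\bigr)\Bigr).
$$
The triangle inequality gives $\kappa(S)\geq\hat\kappa-\Lambda$. If $\kappa(S)\leq\hat\kappa+2\Lambda$, we record the difference $\kappa(S)-\hat\kappa$, which takes at most $3\Lambda+1$ values.

Otherwise the step is a {\it surprise}. We record this fact, a vertex $y\in S$ with $\kappa(y)=\kappa(S)$, and its depth. We then update the anchors, and record which of the following two cases occurs.
\begin{itemize}
\item The route of $y$ is separated from the routes of all anchors. We add $y$ to the list. Note that $\kappa(y)>2\Lambda$.
\item The route of $y$ first meets the route of an anchor $z$ at a vertex $z'$ of depth at most $\rho$. We replace $z$ by $z'$, and record $z$, $z'$ and $\kappa(z')$. The vertex $z'$ lies on a path of length at most $2\rho$ from $y$ to $z$. So, given $y$ and $z$, there are at most $CL$ possibilities for $z'$, by Claim~\ref{cl:balls}(d). Moreover,
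$$
\kappa(y)-2\Lambda>\hat\kappa\geq\kappa(z)-d(z,y)\geq\kappa(y)-2\bigl(\kappa(z')-\kappa(z)\bigr),
$$
and hence $\kappa(z')>\kappa(z)+\Lambda$.
\end{itemize}
In both cases the routes of the anchors remain pairwise separated, and the sum of their depths grows by more than $\Lambda$. We abort the record as soon as this sum exceeds $J$.

A record thus contains at most $J/\Lambda+1$ surprises, and each of them is described in $(\ln n)^{O(1)}$ ways. The number of records, complete or aborted, is at most
$$
(q+1)(3\Lambda+3)^q(\ln n)^{O(J/\Lambda+1)}=n^{0.02+o(1)} .
$$

A complete record determines the sequence of answers. We claim that an aborted record is shared by at most $n^{0.95+o(1)}$ targets. There are three cases.
\begin{itemize}
\item The record was aborted because $d(w,x)\leq r(x)$. It determines $x$, so there are $O(Z)$ such targets.
\item Some anchor has depth greater than $J$. Then $w$ is within distance $L-J$ of this anchor, and Claim~\ref{cl:balls}(a) applies.
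\item All anchors have depths in $[0,J]$, with sum greater than $J$. Then Lemma~\ref{lm:routes} applies with $p\leq J/\Lambda+1$, for which $(\ln n)^{9p}=n^{o(1)}$.
\end{itemize}
So at most $n^{0.97+o(1)}$ targets have aborted records. The total number of answer sequences is at most $n^{0.98}$. \qed

\subsection{Proof of Lemma~\ref{lm:routes}}\label{sc:routes}

We count tuples of disjoint witnesses, a standard method for upper tails (see~\cite{JR}). Fix $p$, the vertices $z_i$ and the integers $k_i$. Let $E$ be the set of targets in question, and put $N:=L^3$ and $\eta:=(\ln n)^{9p}b^{-(k_1+\cdots+k_p)}$. Throughout we work on the event of Claim~\ref{cl:balls}(a).

Let $Y_i$ be the set of vertices within distance $\rho-k_i$ of $z_i$, and let $Y=\bigcup_iY_i$. The {\it witness} of $w\in E$ is the union of the parts of depth at least $\rho$ of the $p$ routes. It is a tree rooted at $w$, with at most $L^2+1$ vertices. Since the routes are separated, it has $p$ distinct leaves $y_i\in Y_i$, all at distance $L-\rho$ from $w$. Its other vertices have depth greater than $\rho$, and so lie outside $Y$.

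A given vertex belongs to at most $CZb^{L-\rho}=n^{0.8+o(1)}$ witnesses. Hence, if $|E|\geq n^{0.9}$, a greedy choice gives at least $(|E|/2)^N$ ordered $N$-tuples of vertex-disjoint witnesses.

We now bound the expected number of ordered $N$-tuples of vertex-disjoint trees of this form. Expose the balls $B_{\rho-k_i-1}(z_i)$. This determines the sets $Y_i$, and we may assume that $|Y_i|\leq CZb^{\rho-k_i}$. At most $n^{0.2+o(1)}$ edges are exposed. None of them lies in one of the trees, because every edge of such a tree has an endpoint outside $Y$. Any given $g\leq NL^2$ further pairs of half-edges are all present with probability at most $2\ell^{-g}$.

A tree is built by choosing its root, in at most $n$ ways, and adding $p$ paths. For the $i$-th path we choose
\begin{itemize}
\item a starting half-edge on the existing tree, in $O(L^2\ln n)$ ways;
\item $j\leq L-\rho$ inner vertices with their two half-edges, in at most $(b\ell)^j$ ways;
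\item a final half-edge at $Y_i$, in $O(|Y_i|\ln n)$ ways.
\end{itemize}
The path has $j+1$ edges. It therefore contributes to the expectation a factor of at most
$$
CL^2\ln^2n\cdot Zb^{\rho-k_i}\sum_{j\leq L-\rho}\frac{b^j}{\ell}\leq(\ln n)^9b^{-k_i}.
$$
The expected number of $N$-tuples is thus at most $2(n\eta)^N$. By Markov's inequality, $|E|\geq\max(4n\eta,n^{0.9})$ with probability at most $2^{1-N}$. There are $e^{O(L^2)}$ choices of $p$, the $z_i$ and the $k_i$, so a union bound completes the proof. \qed

\section{Open questions}\label{sc:open}

Our two bounds differ by a constant factor. Is the number of queries needed for $G(n,c/n)$ asymptotic to $g(c)\,n\ln n/\ln\ln\ln n$ for some function $g$? A natural lower-bound candidate for $g(c)$ comes from the number of edges of the giant component. Our argument uses only the information carried by the vertex labels, so it would not reach that value.

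The proofs need bounded average degree. When $np$ grows but is $n^{o(1)}$, distances concentrate on few values, and the jumps found in~\cite{KZ} should appear. We do not determine the order of the complexity in this range.

The exponential tail in (A2) is used throughout Section~\ref{sc:pre}. The question raised in~\cite{BG,MZ} about scale-free graphs is therefore not covered. Does the same answer hold for power-law degrees with finite variance?

Finally, the searches can be run in parallel, so our algorithm needs only $O((\ln\ln n)^{1/3})$ rounds of queries. Can $o(n\ln n)$ queries suffice in a bounded number of rounds?

\end{document}
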